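\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\an}{\mathrm{an}}

\begin{document}

\title[Heights of one-cycles]
{Heights of one-cycles \\ on products with an abelian surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be an abelian surface and $A$ an abelian variety over a number
field. Beilinson's index conjecture predicts that the height pairing is
non-negative on the primitive part of $h^2(B)\otimes h^1(A)$. We do not
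prove this. We prove it up to one error term, which involves no height
on $A$. This is enough to bound the height of every curve on $B$ from
below by integrals of its Green functions. In particular, a curve $C$ of
geometric genus $g\geq 2$ on any abelian surface over $\overline{\QQ}$
has essential minimum at least $(C\cdot C)/(16(g-1)(2g+1))$ for the
polarization defined by $C$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $K$ be a number field or the function field of a curve, $B$ an
abelian surface over $K$, $A$ an abelian variety over $K$, and $\Gamma$
an effective one-cycle on $B\times A$ whose image in $B$ is an ample
divisor. Let $L$ be the symmetric $\QQ$-line bundle on $B$ which is
numerically proportional to this divisor and satisfies
$\deg_\Gamma L=2$. Let $M$ be a symmetric nef line bundle on $A$. We
give both their canonical adelic metrics and set
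\[
P(x,y)=L(x+y)-L(x)-L(y),\qquad Q(x,y)=M(x+y)-M(x)-M(y).
\]
Let $p\in A(\overline K)\otimes\QQ$ be the sum of the image in $A$ of
the zero-cycle cut out by $L$ on $\Gamma$. The arithmetic intersection
number
\begin{equation}\label{eqn:def:height}
\langle\Gamma\rangle=-(P^2Q\cdot\Gamma\times\Gamma)-Q(p,p)
\end{equation}
is twice the Beilinson--Bloch height of a homologically trivial cycle
attached to $\Gamma$ (cf.\ Appendix~\ref{sec:appendix}). Here $Q(p,p)$
is twice the N\'eron--Tate height of $p$. The index conjecture of
Beilinson \cite{Be} and Gillet--Soul\'e \cite{GS} contains the
following statement.

\begin{Conjecture}\label{conj:index}
$\langle\Gamma\rangle\geq 0$.
\end{Conjecture}

Over function fields of characteristic zero it follows from Hodge
theory. Over number fields the index conjecture is known for divisors
\cite{Fa,Hr,Mo}, but $\Gamma$ has codimension at least two.

Our main result falls short of Conjecture~\ref{conj:index} by one term.
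It needs no assumption on endomorphisms or on reduction.

\begin{Theorem}\label{thm:main}
$\langle\Gamma\rangle\geq-2\,(\deg_\Gamma M)\,(L^2\cdot\Gamma)$.
\end{Theorem}

The right hand side depends only on a geometric degree and on the height
of the image of $\Gamma$ in $B$. Intersecting nef classes on
$\Gamma\times\Gamma$ gives the same inequality with the further term
$-4(LM\cdot\Gamma)$. The theorem says that this term can be removed.

The proof uses nef classes on $\Gamma^{2n}$ for large $n$. As in the
work of de Jong \cite{dJ} and Wilms \cite{Wi} on Jacobians, their
intersection numbers are expanded as sums over graphs
(cf.\ \S\ref{sec:powers}). We take the classes that cut out the graph of
a random orthogonal matrix of size $n$, and evaluate the sums by an exact
calculation of moments of its minors (cf.\ Lemma~\ref{lem:moments}).

Together with S.~Zhang's admissible metrics \cite{Zh1,Zh3},
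Theorem~\ref{thm:main} bounds the height of a curve on $B$ by local
terms (cf.\ Theorem~\ref{thm:local:bound}). Estimating the archimedean
ones, we obtain an explicit form of the Bogomolov conjecture for abelian
surfaces.

\begin{Theorem}[cf.\ Corollary~\ref{cor:bogomolov}]\label{thm:bogomolov}
Let $B$ be an abelian surface over $\overline\QQ$, $C\subset B$ an
irreducible curve of geometric genus $g\geq2$, and $H$ a symmetric line
bundle numerically equivalent to $C$. Then, for any $\epsilon>0$, only
finitely many $x\in C(\overline\QQ)$ satisfy
\[
\hat h_H(x)\leq\frac{(C\cdot C)}{16(g-1)(2g+1)}-\epsilon .
\]
\end{Theorem}

The existence of some positive bound is due to Ullmo \cite{Ul} and Zhang
\cite{Zh4}. David--Philippon \cite{DP} and Galateau \cite{Ga} gave bounds
in terms of $B$ and the degree of $C$. For smooth curves of large degree
on a fixed surface, Galateau's bound is stronger than ours. Our bound is
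independent of $B$, and for fixed geometric genus it grows linearly with
$(C\cdot C)$.

\section{Canonical metrics and Deligne pairing}
\label{sec:deligne}

Here we collect what we need about integrable adelic line bundles from
\cite{Zh2} and \cite{YZ}. Line bundles are written additively. Arithmetic
intersection numbers are normalized to be invariant under finite
extensions of $K$, and we make such extensions freely. For number fields
we use the absolute normalization, so that the archimedean places have
total weight $1$.

\begin{enumerate}
\item (Positivity)
A symmetric ample line bundle on an abelian variety is nef for its
canonical metric, and so are its pull-backs. Nef adelic line bundles
have non-negative intersection numbers and positive mixed measures at
every place. By continuity the same is true for symmetric nef
$\RR$-line bundles.

\item (Deligne pairing, \cite[\S4.1, \S4.6]{YZ})
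Let $C$ be a smooth projective curve and $Y$ a smooth projective variety
of dimension $d$. For $N,N'$ on $C\times Y$ there is an integrable
adelic line bundle $\langle N,N'\rangle_C$ on $Y$, bilinear and
compatible with base change. For $H_0,\dots,H_{d+1}$ on $Y$, we have
\begin{align*}
(NN'H_1\cdots H_d)&=(\langle N,N'\rangle_C\,H_1\cdots H_d),\\
(NH_0\cdots H_d)&=\deg_C(N)\,(H_0\cdots H_d),
\end{align*}
and $(H_0\cdots H_{d+1})=0$ on $C\times Y$.

\item (Uniqueness)
An adelic metric on a rigidified line bundle which is multiplied by $2$
under pull-back by an endomorphism is unique up to a constant of degree
zero. This is Tate's limit argument.
\end{enumerate}

In \S\S\ref{sec:deligne}--\ref{sec:proof} we allow $B$ to be any abelian
variety, and $L$, $M$ to be symmetric nef $\RR$-line bundles. An
effective one-cycle $\Gamma$ is viewed as a positive combination of
smooth connected curves mapping to $B\times A$, and all constructions
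are extended linearly. For $y\in B$, let $s(y)$ be the sum in $B$ of a
divisor of $P(\,\cdot\,,y)$ on $\Gamma$. Then $s\in\End(B)\otimes\RR$.
We say that $(\Gamma,L)$ is \emph{balanced} if
\[
\deg_\Gamma L=2\quad\text{and}\quad P(s(y),y')=-P(y,y').
\]

The endomorphism $s$ was studied by Morikawa and Matsusaka \cite{Ma}. It
depends only on the numerical classes of $L$ and of the image of
$\Gamma$ in $B$. It equals $-1$ for a curve in its Jacobian and the
theta divisor. It equals $-(L^b)/b$ for the class $L^{b-1}$, where
$b=\dim B$. Hence the pair $(\Gamma,L)$ of the introduction is balanced.

On $\Gamma^m$ we write $L_i$, $M_i$, $P_{ij}$, $Q_{ij}$ for the
pull-backs from the indicated factors. Note that $P_{ii}=2L_i$.

\begin{Lemma}\label{lem:contraction}
Assume that $(\Gamma,L)$ is balanced. Let $N$ be an integrable adelic
line bundle on $\Gamma$, and $p_N$ the sum in $A$ of a divisor of $N$.
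Then, in intersection numbers,
\[
\langle P(\,\cdot\,,y),P(\,\cdot\,,y')\rangle_\Gamma=-P(y,y'),\qquad
\langle N,Q(\,\cdot\,,y)\rangle_\Gamma=Q(p_N,y).
\]
In particular, on $\Gamma\times\Gamma$,
\[
(P^2N_1)=-2(LN\cdot\Gamma),\qquad \deg P^2=-4,\qquad
(N_1N_2Q)=Q(p_N,p_N).
\]
\end{Lemma}

\begin{proof}
The Deligne pairing with the line bundle of a divisor is the norm along
that divisor. Since $P$ and $Q$ are biadditive, the underlying line
bundles of the two pairings are $P(s(y),y')$ and $Q(p_N,y)$. By base
change, their metrics are multiplied by $2$ under $y\mapsto2y$. So they
are the canonical metrics by (3). The last formulas follow from (2).
\end{proof}

\section{Minors of a certain matrix}
\label{sec:minors}

Let $T$ be a real symmetric matrix of size $m$. We write $T_{I,J}$ for
the submatrix with rows $I$ and columns $J$, and $T_I=T_{I,I}$. For
$i\notin S$, the symbol $iS$ means $i$ followed by the elements of $S$
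in increasing order. For $i\neq j$, we set
\begin{align*}
D(T)&=\sum_{I}\det T_I\,\det T_{I^c},\\
G_{ij}&=\sum_{S,S'}\det T_{iS,jS}\,\det T_{iS',jS'},\\
H_{ij}&=\sum_{S,S'}\det T_{jS}\,\det T_{jS'} .
\end{align*}
Here $I$ runs over all subsets of $\{1,\dots,m\}$, and $(S,S')$ over the
ordered partitions of $\{1,\dots,m\}\setminus\{i,j\}$ into two possibly
empty parts.

From now on, let $m=2n$ and let $O$ be a real orthogonal matrix of size
$n$. We set
\[
U=\begin{pmatrix}1_n\\ O\end{pmatrix},\qquad T=U\,{}^tU,\qquad
\varepsilon_i=\begin{cases}1&\text{if $i\leq n$,}\\
-1&\text{if $i>n$.}\end{cases}
\]
Let $\delta(I)$ be the maximal minor of $U$ with rows $I$. Since $T$ has
rank $n$, only minors of size $n$ contribute to the three sums, and for
these $\det T_{I,J}=\delta(I)\delta(J)$. In particular $H_{ij}\geq0$.

\begin{Lemma}\label{lem:sign}
$G_{ij}=-\varepsilon_i\varepsilon_jH_{ij}$.
\end{Lemma}

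\begin{proof}
The column space of $U$ is isotropic for the form
$\sum_l\varepsilon_lx_lx'_l$. Let $|S|=|S'|=n-1$. The vectors
$(\delta(lS))_l$ and $(\delta(lS'))_l$ lie in the column space, and they
vanish on $S$ and on $S'$ respectively. Hence
\[
\varepsilon_i\,\delta(iS)\delta(iS')+
\varepsilon_j\,\delta(jS)\delta(jS')=0 .
\]
Multiply by $\varepsilon_i\,\delta(jS)\delta(jS')$ and sum over
$(S,S')$.
\end{proof}

\begin{Lemma}\label{lem:moments}
For every $n$, there is an orthogonal matrix $O$ such that
\[
\sum_{i\neq j}H_{ij}\ \geq\ \frac{n(n+6)}{7}\,D(T)\ >\ 0 .
\]
\end{Lemma}

\begin{proof}
Up to sign, the $\delta(I)$ are the minors of $O$ of all sizes. By
Jacobi's formula for complementary minors, $|\delta(I^c)|=|\delta(I)|$.
Thus
\[
D(T)=\sum_I\delta(I)^4>0,\qquad
H_{ij}=H_{ji}=\sum_S\delta(iS)^2\delta(jS)^2 .
\]
Take $O$ at random for the Haar measure, and let $o_k$ be its leading
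minor of size $k$. If $i\leq n<j$ and $S$ has $k$ elements greater than
$n$, then $\delta(iS)$ and $\delta(jS)$ are, up to sign, nested minors
of $O$ of sizes $k$ and $k+1$. There are $\binom nk^2(n-k)^2$ such
triples $(i,j,S)$. Therefore
\begin{align*}
\EE\,D(T)&=\sum_{k=0}^n\binom nk^2\EE\,o_k^4,\\
\EE\sum_{i\leq n<j}H_{ij}&=
\sum_{k=0}^{n-1}\binom nk^2(n-k)^2\,\EE\,o_k^2o_{k+1}^2 .
\end{align*}

Let $Z$ be a matrix of size $n$ with independent standard Gaussian
entries, and $z_k$ its leading minors. The Gram--Schmidt process gives
$Z=OR$, where $R$ is upper triangular and independent of $O$. The
$R_{ll}^2$ are independent $\chi^2$-variables with $n-l+1$ degrees of
freedom, and $z_k=o_kR_{11}\cdots R_{kk}$. A $\chi^2$-variable with $l$
degrees of freedom has mean $l$ and second moment $l(l+2)$. Putting
$c_k=\prod_{l=1}^kl(l+2)=k!\,(k+2)!/2$, we get
\[
\EE\,z_k^4=c_k,\qquad \EE\,o_k^4=\frac{c_kc_{n-k}}{c_n}.
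\]

Next we expand $z_{k+1}$ along its last row and column, and integrate
over their entries. The conditional mean of $z_{k+1}^2$ is
$z_k^2+\sum_{l=1}^kV_l^2$, where $V_l$ is the volume spanned by all
columns but the $l$-th of the leading block of size $k$. Since
$z_k/V_l$ is a standard Gaussian variable independent of $V_l$, we have
$\EE\,z_k^2V_l^2=c_k/3$. Hence
\[
\EE\,z_k^2z_{k+1}^2=\frac{k+3}{3}\,c_k,\qquad
\EE\,o_k^2o_{k+1}^2=\frac{k+3}{3(n-k)}\,\EE\,o_k^4 .
\]

With $c=(n!)^2/c_n$, we have
$\binom nk^2\EE\,o_k^4=c\binom{k+2}2\binom{n-k+2}2$. Thus
\begin{align*}
\EE\,D(T)&=c\sum_k\binom{k+2}2\binom{n-k+2}2=c\binom{n+5}5,\\
\EE\sum_{i\leq n<j}H_{ij}&=3c\sum_k\binom{k+3}3\binom{n-k+2}3
=3c\binom{n+6}7 .
\end{align*}
The second number is $n(n+6)/14$ times the first. So the asserted
inequality holds on average, and hence for some $O$.
\end{proof}

\begin{Remark}
In physics, $D(T)$ is known as the norm of a Gutzwiller projected state
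\cite{Gut}, and $G_{ij}/D(T)$ is, up to sign, its spin correlation. The
idea that such correlations can have an unbounded sum comes from the
Haldane--Shastry chain \cite{Ha,Sh}.
\end{Remark}

\section{Intersection numbers on powers of a one-cycle}
\label{sec:powers}

Let $\iota$ be the involution $(x,a)\mapsto(-x,a)$ of $B\times A$.
Throughout this section we assume that $(\Gamma,L)$ is balanced and that
$\Gamma=\frac12(\Gamma_0+\iota\Gamma_0)$ for some $\Gamma_0$. We regard
$\iota$ as exchanging the two copies of each curve in $\Gamma_0$. On
$\Gamma^m$, we set
\[
L_T=\sum_iT_{ii}L_i+\sum_{i<j}T_{ij}P_{ij},\qquad
\Lambda=\frac{L_T^m}{m!},\qquad D=D(T).
\]
Since $T$ is positive semidefinite, it is a limit of positive
combinations of matrices $a\,{}^ta$ with $a\in\mathbb Z^m$. So $L_T$ is a
limit of positive combinations of the bundles $L(\sum a_ix_i)$, and
property (1) of \S\ref{sec:deligne} applies to it.

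\begin{Proposition}\label{prop:powers}
\begin{enumerate}
\item
Let $N$ on $\Gamma\times\Gamma$ be either $Q$, or the trivial line bundle
with an integrable metric which is invariant under $\iota$ in each
factor. Then, for $i\neq j$,
\[
(N_{ij}\,\Lambda\cdot\Gamma^m)=
\frac{G_{ij}}2\bigl(N(P^2+L_1L_2)\cdot\Gamma^2\bigr)
+\frac D4\bigl(NL_1L_2\cdot\Gamma^2\bigr).
\]
\item
For each $i$,
\[
(M_i\,\Lambda\cdot\Gamma^m)=\frac D2(LM\cdot\Gamma)
+\frac{(\deg_\Gamma M)(L^2\cdot\Gamma)}2\sum_{j\neq i}H_{ij}.
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
A monomial in $\Lambda$ is a graph on $\{1,\dots,m\}$ with $m$ edges, in
which $P_{kl}$ is an edge and $L_k$ is a loop. Its coefficient is
$\prod T_{kl}^{e_{kl}}/e_{kl}!$, where the $e_{kl}$ are the
multiplicities. The valences add up to $2m$.

Applying $\iota$ to one factor, we see that a graph with a vertex of odd
valence contributes $0$. By property (2) of \S\ref{sec:deligne}, an
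isolated vertex also gives $0$, except for the vertex $i$ in the second
assertion. Here we use that $N$ has degree zero in each variable.

A vertex of valence $2$ which is not involved in $N_{ij}$ or $M_i$ can
be integrated out. If it carries a loop, it gives the factor $2$.
Otherwise, by Lemma~\ref{lem:contraction}, its edges $P_{kl}P_{kl'}$ are
replaced by $-P_{ll'}$. To record the result, put
\[
r_{kl}(V)=(-1)^t\sum T_{kv_1}T_{v_1v_2}\cdots T_{v_tl},
\]
where the sum is over the orderings $v_1,\dots,v_t$ of a set $V$ not
containing $k,l$, and $r_{kl}(\emptyset)=T_{kl}$. For $k\ne l$, the paths
from $k$ to $l$ with interior $V$ add up to $r_{kl}(V)P_{kl}$. Since
$P_{kk}=2L_k$, the cycles with vertex set $\{k\}\cup V$ add up to
$r_{kk}(V)L_k$. Consequently the disjoint unions of cycles covering a
set $W$ add up to
\[
\sum_{\sigma\in\mathfrak S(W)}\operatorname{sgn}(\sigma)\,
2^{\#\{\text{cycles of }\sigma\}}\prod_{k\in W}T_{k\sigma(k)}=D(T_W).
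\]
We also have the usual expansion, valid for $k=l$ as well,
\begin{equation}\label{eqn:path:expansion}
\det T_{kS,lS}=\sum_{V\subset S}r_{kl}(V)\det T_{S\setminus V}.
\end{equation}

(1) No vertex is isolated, so all valences are $2$. The graphs in which
$i$ and $j$ lie on the same cycle reduce to
\[
\frac12\sum_{V,V',W}r_{ij}(V)\,r_{ij}(V')\,D(T_W)\,P_{ij}^2,
\]
where $(V,V',W)$ runs over the ordered partitions of the other vertices.
By \eqref{eqn:path:expansion}, this is $\frac12G_{ij}P_{ij}^2$. The
remaining graphs reduce to $\kappa L_iL_j$, with a number $\kappa$
independent of $N$. Taking a constant metric for $N$ and comparing
degrees, we get $D=-2G_{ij}+4\kappa$. This proves (1).

(2) The graphs with all valences equal to $2$ reduce to
\[
\sum_{V,W}r_{ii}(V)D(T_W)\,L_i
=\sum_{I\ni i}\det T_I\det T_{I^c}\;L_i=\frac D2\,L_i .
\]
In every other contributing graph, $i$ is isolated and exactly one vertex
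$j$ has valence $4$. The vertex $i$ gives the factor $\deg_\Gamma M$.
Two cycles pass through $j$, so for fixed $j$ the rest reduces to
\[
\frac12\sum_{V,V',W}r_{jj}(V)\,r_{jj}(V')\,D(T_W)\,L_j^2
=\frac12H_{ij}L_j^2 ,
\]
again by \eqref{eqn:path:expansion}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Formula \eqref{eqn:def:height} defines $\langle\Gamma\rangle$ for every
balanced pair, and we prove the theorem in this generality.

\begin{Theorem}\label{thm:balanced}
Let $A$ and $B$ be abelian varieties over $K$, let $M$ and $L$ be
symmetric nef $\RR$-line bundles on them, and let $\Gamma$ be an
effective one-cycle on $B\times A$. If $(\Gamma,L)$ is balanced, then
\[
\langle\Gamma\rangle\geq-2\,(\deg_\Gamma M)(L^2\cdot\Gamma).
\]
\end{Theorem}

\begin{proof}
Replacing $\Gamma$ by $\frac12(\Gamma+\iota\Gamma)$ changes neither $s$
nor any number in the statement. So we may use \S\ref{sec:powers}. Fix
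$n$, and take $O$ as in Lemma~\ref{lem:moments}. The bundle
\[
M\Bigl(\sum_i\varepsilon_ix_i\Bigr)=
\sum_iM_i+\sum_{i<j}\varepsilon_i\varepsilon_jQ_{ij}
\]
is nef, so its product with $\Lambda$ is non-negative. By
Proposition~\ref{prop:powers} and Lemma~\ref{lem:contraction},
\[
(Q_{ij}\Lambda\cdot\Gamma^m)=
-\frac{G_{ij}}2\langle\Gamma\rangle+\frac D4\,Q(p,p).
\]
Using Lemma~\ref{lem:sign} and
$\sum_{i<j}\varepsilon_i\varepsilon_j=-n$, we obtain
\[
0\leq\frac{\langle\Gamma\rangle+2(\deg_\Gamma M)(L^2\cdot\Gamma)}4
\sum_{i\neq j}H_{ij}+nD\,(LM\cdot\Gamma)-\frac{nD}4\,Q(p,p).
\]
Both $Q(p,p)$ and $(LM\cdot\Gamma)$ are non-negative. Hence
Lemma~\ref{lem:moments} gives
\[
\langle\Gamma\rangle+2(\deg_\Gamma M)(L^2\cdot\Gamma)
\geq-\frac{28}{n+6}\,(LM\cdot\Gamma).
\]
Now let $n\to\infty$.
\end{proof}

\begin{Remark}
Let $X$ be a curve in its Jacobian $J$, and $\pi\in\End(J)\otimes\RR$ a
symmetric idempotent. For the corresponding nef class $L$ we have
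$s=-\pi$. So $(X,L)$ is balanced whenever $\deg_XL=2$. Thus
Theorem~\ref{thm:balanced} also applies to the real factors of a
Jacobian with real multiplication, for example to the factor of $J_0(N)$
defined by two distinct newforms of level $N$.
\end{Remark}

\section{Effective lower bound for curves on abelian surfaces}

Let $X$ be a smooth projective geometrically connected curve of genus
$g\geq2$ over $K$, $B$ an abelian surface, and $f:X\to B$ a morphism such
that $f_*X$ is ample. Let $L$ be the symmetric $\QQ$-line bundle
numerically proportional to $f_*X$ with $\deg_XL=2$. We omit $f^*$ from
the notation.

We use the following facts on admissible metrics, from \cite{Zh1},
\cite[\S3.5]{Zh3} and \cite[Theorem~2.10, Appendix~A]{Yu}. Let $\Delta$
be the line bundle of the diagonal of $X\times X$ with its admissible
metric. Let $g_v=-\log\Vert1\Vert_v$ be its Green function and $\mu_v$
the admissible measure at a place $v$. If $v$ is archimedean, then $g_v$
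is Arakelov's Green function. Otherwise $g_v=i_v+g_{\mu_v}$, where
$i_v\geq0$ and $g_{\mu_v}$ is pulled back from the Green function of the
metrized reduction graph. The kernel $g_{\mu_v}$ is continuous and
positive semidefinite, and its integral against $\mu_v$ in either
variable is zero.

Let $J$ be the Jacobian of $X$, $\theta$ the symmetric $\QQ$-line bundle
of its principal polarization, and $Q_\theta$ the associated
biextension. The homomorphism $u:J\to B$ induced by $f$ is surjective,
so $f(x)=u(x-\eta)$ for a divisor $\eta$ of degree $1$. We embed $X$ in
$J$ by $x\mapsto x-\eta$. Let $F$ be $\OO(\eta)$ with an admissible
metric scaled so that $(F^2)=0$. Then, on $X\times X$,
\begin{equation}\label{eqn:diagonal}
Q_\theta=F_1+F_2-\Delta .
\end{equation}
For integrable $N,N'$ on $X\times X$, the induction formula \cite{CT}
reads
\begin{equation}\label{eqn:induction}
(\Delta NN')=(NN'\cdot\text{diagonal})+
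\sum_v\int g_v\,c_1(N)c_1(N').
\end{equation}
Here and below, sums over $v$ carry the weights of the places. We define
\[
\lambda_v=-c_1(P)^2-c_1(L_1)c_1(L_2),\qquad
\varphi_v(f)=\int_{(X\times X)_v^{\an}}g_v\,\lambda_v .
\]
This is an analogue for $f$ of the invariant $\varphi$ of \cite{Zh3}.

\begin{Theorem}\label{thm:local:bound}
$\displaystyle(L^2\cdot X)\geq\frac1{2g+1}\sum_v\varphi_v(f)$.
\end{Theorem}

\begin{proof}
Let $\Gamma$ be the image of $X$ in $B\times J$. Put $h=(L^2\cdot X)$,
and write $\langle\Gamma\rangle_M$ to show the dependence on $M$, which
is linear. By \eqref{eqn:diagonal}, \eqref{eqn:induction} and
Lemma~\ref{lem:contraction},
\begin{align*}
-(P^2Q_\theta)&=4h+\sum_v\int g_v\,c_1(P)^2+4(LF),\\
-Q_\theta(p,p)=-(L_1L_2Q_\theta)&=
h+\sum_v\int g_v\,c_1(L_1)c_1(L_2)-4(LF).
\end{align*}
Adding them, we get
\begin{equation}\label{eqn:trace}
\langle\Gamma\rangle_\theta=5h-\sum_v\varphi_v(f).
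\end{equation}

Let $\pi=\phi_\theta^{-1}\hat u\phi_Lu$ be the symmetric endomorphism of
$J$ corresponding to $u^*L$. The endomorphism $s$ of the pair
$(X,u^*L)$ on $J$ is $-\pi$, while that of $(X,L)$ on $B$ is $-1$. Hence
$u\pi=u$, so $\pi^2=\pi$. It follows that $M=\theta-u^*L$ is nef, and
$\deg_XM=g-2$. By Theorem~\ref{thm:balanced},
\[
\langle\Gamma\rangle_M\geq-2(g-2)h .
\]
On the other hand, $L$ has arithmetic self-intersection zero on $B$.
Pulling back by the difference map $X\times X\to B$, we find
\[
0=(L_1+L_2-P)^3=12h-6P(up,up)-12h-(P^3).
\]
Therefore $\langle\Gamma\rangle_{u^*L}=5P(up,up)\geq0$. So the left hand
side of \eqref{eqn:trace} is at least $-2(g-2)h$, as required.
\end{proof}

Conjecture~\ref{conj:index} would replace $2g+1$ by $5$. It remains to
estimate the local terms.

\begin{Lemma}\label{lem:archimedean}
If $v$ is archimedean, then $\varphi_v(f)\geq1/(2g-2)$.
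\end{Lemma}

\begin{proof}
Choose invariant differentials $\alpha_1,\alpha_2$ on $B$ such that
$c_1(L)=\beta_{11}+\beta_{22}$, where
$\beta_{kl}=\frac{\sqrt{-1}}2\alpha_k\wedge\overline\alpha_l$. Since
$f_*X$ is proportional to $L$, the forms
$\nu_{kl}=\beta_{kl}-\frac12\delta_{kl}\,c_1(L)$ have integral zero on
$X$. On $X\times X$ we have
$c_1(P)^2=-2\sum_{k,l}\beta_{kl}(x)\beta_{lk}(y)$. Hence
\[
\varphi_v(f)=2\sum_{k,l}\iint g_v(x,y)\,
\nu_{kl}(x)\overline{\nu_{kl}}(y)
=\frac1\pi\sum_{k,l}\int_X|\nabla U_{kl}|^2,
\]
where $U_{kl}(x)=\int g_v(x,y)\nu_{kl}(y)$.

Write $\nu_{kl}=w_{kl}\,c_1(L)$. The matrix $w=(w_{kl})$ is the Gauss map
$(\alpha_1:\alpha_2)$, with $\mathbb P^1$ realized as the sphere of
radius $1/\sqrt2$ in the space of traceless hermitian matrices. This map
is conformal of degree at most $2g-2$, and the sphere has area $2\pi$.
So $\sum\int|\nabla w_{kl}|^2\leq4\pi(2g-2)$. Moreover,
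\[
1=\sum_{k,l}\int_X\overline w_{kl}\,\nu_{kl}
=\frac1{2\pi}\sum_{k,l}\int_X\nabla\overline w_{kl}\cdot\nabla U_{kl}.
\]
By the Cauchy--Schwarz inequality, $1\leq(2g-2)\varphi_v(f)$.
\end{proof}

\begin{Lemma}\label{lem:finite}
If $v$ is non-archimedean, then $\varphi_v(f)\geq0$.
\end{Lemma}

\begin{proof}
First we show that $i_v$ does not contribute. By \eqref{eqn:diagonal}
and Lemma~\ref{lem:contraction}, $(\Delta F_1F_2)=0$. The image of
$c_1(F_1)c_1(F_2)$ on $X_v^{\an}\times X_v^{\an}$ is
$\mu_v\otimes\mu_v$. So \eqref{eqn:induction} gives
$\sum_v\int i_v\,c_1(F_1)c_1(F_2)=0$, where the sum is over the
non-archimedean places. Thus $i_v=0$ almost everywhere for
$c_1(F_1)c_1(F_2)$.

The bundle $\theta-gF$ on $X$ is admissible of degree zero, hence flat,
and $\theta-u^*L$ is nef. Therefore
\[
c_1(L_1)c_1(L_2)\leq c_1(\theta_1)c_1(\theta_2)=g^2c_1(F_1)c_1(F_2).
\]
With $L_\pm=L_1+L_2\pm P$, the measures $c_1(L_+)c_1(L_-)$ and
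$c_1(L_+)^2+c_1(L_-)^2$ are positive. This means
$|c_1(P)^2|\leq2c_1(L_1)c_1(L_2)$. Hence $\int i_v\lambda_v=0$.

By Mercer's theorem, $g_{\mu_v}$ is a uniform limit of finite sums of
kernels $w(x)w(y)$ with $w$ real and continuous. So it suffices to show
$\int w(x)w(y)\lambda_v\geq0$. By Lemma~\ref{lem:contraction}, both
marginals of $\lambda_v$ vanish. We may therefore subtract a constant
from $w$ and assume $\int w\,c_1(L)=0$.

We apply \S\ref{sec:powers} to $\Gamma=\frac12(X+\iota X)$, with $w$ on
both copies of $X$ and with $O$ as in Lemma~\ref{lem:moments}. The
measure $\rho=c_1(L_T)^m/m!$ at $v$ is positive of mass $D$. Since model
functions are dense in the continuous functions,
Proposition~\ref{prop:powers}\,(1) gives
\[
\int w(x_i)w(x_j)\,\rho=-\frac{G_{ij}}2\int w(x)w(y)\,\lambda_v
\qquad(i\neq j).
\]
Thus, by Lemma~\ref{lem:sign},
\[
0\leq\int\Bigl(\sum_i\varepsilon_iw(x_i)\Bigr)^2\rho
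\leq2nD\sup w^2+\frac12\sum_{i\neq j}H_{ij}\int w(x)w(y)\,\lambda_v .
\]
Divide by $\sum H_{ij}$ and let $n\to\infty$.
\end{proof}

The last three statements give the following corollary.

\begin{Corollary}\label{cor:bogomolov}
If $K$ is a number field, then
\[
(L^2\cdot X)\geq\frac1{2(g-1)(2g+1)} .
\]
Consequently, Theorem~\ref{thm:bogomolov} holds.
\end{Corollary}

\begin{proof}
The inequality is immediate. For Theorem~\ref{thm:bogomolov}, let $X$ be
the normalization of $C$. The curve $C$ is ample because $g\geq2$, and
$L=2H/(C\cdot C)$. By Zhang's inequality \cite[Theorem~1.10]{Zh2}, the
essential minimum of $\hat h_L$ on $X$ is at least
$(L^2\cdot X)/(2\deg_XL)=(L^2\cdot X)/4$. It remains to multiply by
$(C\cdot C)/2$.
\end{proof}

\appendix

\section{Relation with the Beilinson--Bloch height}
\label{sec:appendix}

Nothing in this appendix is used above. Let $K$ be a number field, keep
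the notation of the introduction, and assume that $M$ is ample.

If $\Gamma$ is translated by a point $a$ of $A$, then $p$ becomes
$p+2a$. By Lemma~\ref{lem:contraction}, both
$-(P^2Q\cdot\Gamma\times\Gamma)$ and $Q(p,p)$ increase by
$4Q(p,a)+4Q(a,a)$. So $\langle\Gamma\rangle$ does not change, and we may
assume $p=0$. With $j(x,a)=(0,a)$, we set
\[
V=\tfrac12(\Gamma+\iota_*\Gamma)-j_*\Gamma,\qquad
\gamma=\tfrac12(V-[-1]_*V).
\]
The cycle $\gamma$ is homologically trivial. The Beilinson--Bloch
pairing on abelian varieties is defined unconditionally by K\"unnemann
\cite{Ku}. Let $h(\gamma)$ be the height of Fourier type for the
polarization $L+M$, that is, minus the pairing of $\gamma$ with its
Fourier transform.

\begin{Proposition}
$\langle\Gamma\rangle=2h(\gamma)$.
\end{Proposition}

\begin{proof}
The main theorem of Gu \cite{Gu}, which extends a formula of Zhang
\cite{Zh3} for Jacobians, states that
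\[
h(\gamma)=-\tfrac16\bigl((P+Q)^3\cdot V\times V\bigr).
\]
Odd powers of $P$ give $0$, because $\iota_*V=V$. The term $Q^3$ gives
$0$, because $V$ has zero image in $A$. Finally, $P$ is trivial when one
factor is $j_*\Gamma$. So
$h(\gamma)=-\frac12(P^2Q\cdot\Gamma\times\Gamma)$.
\end{proof}

Gu also shows that the arithmetic index conjecture implies
$h(\gamma)\geq0$, which is Conjecture~\ref{conj:index}.

\end{document}
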